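\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ecl}{\mathsf{E}}
\newcommand{\bs}{\backslash}
\newcommand{\cha}{\tilde{\alpha}}
\newcommand{\wm}{w_{\mathrm{max}}}
\newcommand{\wms}{w_{\mathrm{ms}}}
\newcommand{\ws}{W_{\mathrm{sng}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title{Siegel zeros of Eisenstein series\\ by the maximum principle}
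\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hundley showed that a real valued Eisenstein series on a finite central
covering of an adelic reductive group, evaluated high in a cusp, has under
suitable conditions a real zero very close to a given pole, and he found the
asymptotics of this zero. We give a short proof, over all global fields. The
series is estimated only on a fixed circle around the pole, and one application
of the maximum principle both produces the zero and locates it. The proof also
gives a power saving error term.

Mathematics Subject Classification: 11F70, 11M36, 32N05.
\end{abstract}

\section{Introduction}

For a real primitive Dirichlet character $\chi$ of conductor $D$, a real zero
of $L(s,\chi)$ within $\epsilon/\log D$ of $1$ is called an $\epsilon$-Siegel
zero. Eisenstein series enter the subject because the zeta function of an
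imaginary quadratic field is, up to $\zeta(2s)$ and elementary factors, a sum
over Heegner points of
$$
\Ecl(z,s)=\frac12\sum_{\gcd(c,d)=1}\frac{y^s}{|cz+d|^{2s}},\qquad z=x+iy.
$$
Goldfeld \cite{g} used this to relate a hypothetical Siegel zero to the class
number. For $\Ecl(z,s)$ itself, zeros of this kind do occur.

\begin{thm}[Bateman and Grosswald \cite{bg}]\label{gl2}
For large $y$ and every $x$, the function $\Ecl(x+iy,s)$ has a real zero at
$s=1-(3/\pi+o(1))y^{-1}$.
\end{thm}

The Hilbert modular case is due to Hoffstein \cite{ho}. Hundley
\cite[Theorem 2]{h} treated cuspidal Eisenstein series in the full setting of
Moeglin and Waldspurger \cite{mw}. His is the only earlier proof we know in that
generality, and our purpose is to give a simpler one.

We keep Hundley's starting point, which is to compare the series with its
constant term along a maximal parabolic. He then works on a real interval
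through the pole. He splits the series into four parts (regular or singular,
leading or not), finds a change of sign, repeats the estimates to show that
every Siegel zero satisfies $y^\beta\to1$, and only then solves for $\beta$. The
case of a regular constant term needs a variant of this argument, and function
fields need a further division by parity.

We divide the series by its leading term and look at a fixed circle around the
pole. There the quotient tends to $1$. By the maximum principle it is
$1+R/s+o(1)$ on the whole disc, where $R$ is its residue, and so it vanishes at
$s\sim-R$. This holds however small $R$ is and whatever its sign, so all the
cases are handled together, and no estimate for Eisenstein series near a pole
is needed. For $GL(2)$, complex variable comparison with the constant term goes
back at least to Stark \cite{st}.

The proof uses no result of \cite{h}. From the theory of Eisenstein series we
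quote the two standard facts (E1) and (E2) below. The approximation by the
constant term, which \cite{h} takes from \cite{mw}, is proved here in the form
we need.

\subsection{Notation}

The setting is that of \cite{h}, and references such as I.2.1 are to \cite{mw}.
Let $G$ be a connected reductive group over a global field $k$ with adele ring
$\A$, and let $\G$ be a finite central covering of $G(\A)$ split over $G(k)$.
Boldface letters denote preimages in $\G$. Adelic points of unipotent radicals
are lifted to $\G$ in the canonical way, which respects conjugation. We fix a
minimal parabolic $P_0$, a maximal split torus $T_0\subset P_0$ with simple
roots $\Delta_0$, and a maximal compact subgroup $\K$ as in I.1.4.

Let $P=MU$ be a standard parabolic and $\pi$ a unitary cuspidal representation
of $\M$, with central character $\chi_\pi$. Let $\phi_\pi$ be a \emph{real
valued} cuspidal automorphic form of type $\pi$ on $U(\A)M(k)\bs\G$. As in
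I.1.4 and I.1.6, $m_P:\G\to\M^1\bs\M$ is the Iwasawa projection, $X_M^\G$ is the
group of quasicharacters of $\M$ trivial on $\M^1$ and on the center of $\G$,
and $\re X_M^\G$ is the real vector space of positive ones. For $\lambda$ in a
suitable cone of $X_M^\G$, the Eisenstein series is
$$
\E_\lambda(g)=\sum_{\gamma\in P(k)\bs G(k)}\lambda\phi_\pi(\gamma g),
\qquad \lambda\phi_\pi(g)=m_P(g)^\lambda\phi_\pi(g).
$$

Fix $\alpha\in\Delta_0$, and let $P_\alpha=M_\alpha U_\alpha$ be the standard
maximal parabolic obtained by omitting $\alpha$. The set $W(M,M_\alpha)$
consists of the Weyl group elements $w$ for which $wMw^{-1}$ is a standard Levi
of $M_\alpha$ and $w^{-1}$ keeps the positive roots of $M_\alpha$ positive. The
two facts we quote are the following.

\begin{description}
\item[(E1)] \emph{Continuation} (IV.1.8--IV.1.11). The series $\E_\lambda$
continues meromorphically to $X_M^\G$, with singularities along a locally finite
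family of root hyperplanes. Off these it is an automorphic form, of level
independent of $\lambda$. If $k$ is a number field and $\lambda$ stays in a
compact set avoiding these hyperplanes, there is a $B$ such that
$X\E_\lambda(g)=O_X(\|g\|^B)$ for every $X$ in the enveloping algebra at the
archimedean places, where $\|\cdot\|$ is the usual height (I.4.4 with I.2.5; for
$\G=G(\A)$ see also \cite[Theorem 2.3]{bl}).

\item[(E2)] \emph{Constant term} (II.1.7, IV.1.9). As meromorphic functions of
$\lambda$,
$$
\int_{U_\alpha(k)\bs U_\alpha(\A)}\E_\lambda(ug)\,du
=\sum_{w\in W(M,M_\alpha)}\E_{w,\lambda}(g),
$$
where $du$ has mass one and
$\E_{w,\lambda}=E^{M_\alpha}\bigl(M(w,\pi\otimes\lambda)\lambda\phi_\pi,\,
w(\pi\otimes\lambda)\bigr)$. Here $M(w,\cdot)$ is the intertwining integral of
II.1.6, and $E^{M_\alpha}$ is the Eisenstein series summed over $M_\alpha(k)$ in
place of $G(k)$.
\end{description}

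The variable $y$ ranges over $\R_+^\times$ if $k$ is a number field, and we then
let $S$ be the set of archimedean places. If $k$ is a function field, $S$
consists of one fixed place, with residue field of order $q$, and $y$ ranges
over $q^\Z$. The group $A_{\M_\alpha}$ of I.2.1 is central in $\M_\alpha$ and
projects into $T_0(k_S)$. As in \cite{h}, we fix a continuous homomorphism
$y\mapsto\cha(y)\in A_{\M_\alpha}$ with $\langle\cha,\alpha\rangle>0$, where the
pairing is defined by $\cha(y)^\lambda=y^{\langle\cha,\lambda\rangle}$.

A holomorphic map $\Lambda:\C\to X_M^\G$ is \emph{elementary} if it restricts to
an affine map $\R\to\re X_M^\G$. A real point $\lambda$ of a singular hyperplane
$H$ is \emph{generic for $\alpha$} if it lies on no other singular hyperplane
and the numbers $\langle\cha,w\lambda\rangle$, $w\in W(M,M_\alpha)$, are
distinct.

\subsection{Statement of the Theorem}

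Fix a singular hyperplane $H$, an elementary map $\Lambda$ whose image meets $H$
only in $\Lambda(0)$, and elements $p\in\mathbf P_0$ and $\kappa\in\K$. Assume
that $\Lambda(0)$ is generic for $\alpha$. For $w\in W(M,M_\alpha)$
put\footnote{The restrictions to $\Lambda$ make sense. Near $\Lambda(0)$ the
$\E_{w,\lambda}$ transform under $\cha$ by distinct characters, so each is a
combination of left translates of the constant term, with holomorphic
coefficients. Hence each is regular there off $H$.}
\begin{align*}
E(y,s)&=\E_{\Lambda(s)}(p\cha(y)\kappa), &
\ell_w(s)&=\langle\cha,\rho_{P_\alpha}+w\Lambda(s)\rangle,\\
E_w(y,s)&=\E_{w,\Lambda(s)}(p\cha(y)\kappa), &
\chi_w(y)&=\chi_\pi(w^{-1}\cha(y)w),
\end{align*}
where $\rho_{P_\alpha}$ is half the sum of the roots in $U_\alpha$. Thus
$|\chi_w(y)|=1$, and $\ell_w$ is a real affine function, which we extend to
$\C$.

Let $\ws$ be the set of $w$ for which $E_w(1,s)$ has a pole at $s=0$. Let $\wm$
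and $\wms$ maximize $\ell_w(0)$ over $W(M,M_\alpha)$ and over $\ws$
respectively, when these sets are nonempty. An \emph{$\epsilon$-Siegel zero} of
$E(y,s)$ is a real zero $\beta$ with $|\beta|<\epsilon/\log y$.

\begin{thm}\label{main}
Suppose that
\begin{enumerate}
\item $W(M,M_\alpha)\neq\emptyset$ and $\wm\notin\ws$;
\item $E_{\wm}(1,0)\neq0$;
\item for all large $y$, $E(y,s)$ has at most a simple pole at $s=0$.
\end{enumerate}
Then there is an $\eta>0$, and for each $\epsilon>0$ a number $Y$, with the
following properties.
\begin{description}
\item[A)] Suppose $\ws\neq\emptyset$.
\begin{description}
\item[i)] For every $y>Y$, $E(y,s)$ has an $\epsilon$-Siegel zero.
\item[ii)] Any choice $\beta(y)$ of such zeros satisfies
$$
\beta(y)=-e(y)\,y^{-\delta}\bigl(1+O(y^{-\eta})\bigr),
$$
where
$$
\delta=\langle\cha,\wm\Lambda(0)-\wms\Lambda(0)\rangle,\qquad
e(y)=\frac{\chi_{\wms}(y)\res_{s=0}E_{\wms}(1,s)}
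{\chi_{\wm}(y)\,E_{\wm}(1,0)}\neq0 .
$$
\end{description}
\item[B)] Suppose $\ws=\emptyset$. For every $y>Y$, either $E(y,s)$ has an
$\epsilon$-Siegel zero or it is holomorphic at $s=0$. Over a function field the
second alternative always holds.
\end{description}
\end{thm}

This is Theorem 2 of \cite{h}, with an error term added and a sign corrected.
The arXiv version prints $\beta\sim e\,y^{-\delta}$, but its Lemma 4 gives the
minus sign, and Example One below confirms it.

\section{The Analytic Lemma}

All the information about zeros comes from the following statement about a
single function of one complex variable.

\begin{lem}\label{disc}
Let $Q$ be holomorphic near the disc $|s|\le r$, except for at most a simple
pole at $0$ with residue $R$, and let $Q$ be real on the real axis. Suppose that
$|Q(s)-1|\le\tau<1/4$ on the circle $|s|=r$. Then $|R|\le\tau r$, and
\begin{description}
\item[i)] if $R\neq0$, then $Q$ has a real zero between $-R/2$ and $-2R$;
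\item[ii)] every zero $\beta$ of $Q$ in the disc satisfies
$|\beta+R|\le4\tau|R|$.
\end{description}
\end{lem}

\pf Integrating $Q-1$ around the circle gives $|R|\le\tau r$. So the holomorphic
function $Q(s)-1-R/s$ is bounded by $2\tau$ on the circle. By the maximum
principle,
$$
\left|Q(s)-1-\frac Rs\right|\le2\tau\qquad(0<|s|\le r).
$$
The number $R$ is real. If it is not zero, then $Q(-R/2)\le-1+2\tau<0$ and
$Q(-2R)\ge\frac12-2\tau>0$, which proves i). At a zero $\beta$ we get
$|\beta+R|\le2\tau|\beta|$. This forces $|\beta|\le2|R|$, and ii) follows. \done

\subsection{Approximation by the Constant Term}

The next fact is classical (I.2.7, I.2.10), as is the idea of its proof, that
conjugation by $\cha(y)^{-1}$ contracts $U_\alpha$; see also \cite{hc}. We need
it only away from the singularities.

\begin{prop}\label{approx}
Let $s$ range over a compact set whose image under $\Lambda$ avoids the singular
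hyperplanes. Then for every $A>0$, uniformly in $s$ as $y\to\infty$,
\begin{equation}\label{ct}
E(y,s)=\sum_{w\in W(M,M_\alpha)}E_w(y,s)+O(y^{-A}).
\end{equation}
Over a function field the error term is zero for all large $y$.
\end{prop}

\pf Put $N=U_\alpha$ and $a=\cha(y)$. Write $p=u_0m$ with $u_0\in N(\A)$ and
$m\in\M_\alpha$, so that $pa\kappa=u_0am\kappa$. Let
$$
\Psi(g)=\E_{\Lambda(s)}(gm\kappa),\qquad \psi(u)=\Psi(ua)\quad(u\in N(\A)).
$$
By (E2), the error in \eqref{ct} is $\psi(u_0)-\int\psi$, where $\int$ is the
mean over the compact space $N(k)\bs N(\A)$.

By (E1), $\Psi$ is right invariant under a compact open subgroup $L$ of
$N(\A^S)$ independent of $s$, where $\A^S$ denotes the adeles away from $S$.
Since $a$ commutes with $L$, $\psi$ is a function on $Z=N(k)\bs N(\A)/L$. Strong
approximation for $N$ (the density of $N(k)N(k_S)$ in $N(\A)$) and compactness
give a compact set $C\subset N(k_S)$ which maps onto $Z$. On the image of
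$\cha$, each root in $N$ agrees with a positive multiple of $\alpha$. Hence
$a^{-1}Ca$ shrinks to the identity as $y\to\infty$.

Over a function field, $\Psi$ is also right invariant under a fixed open
subgroup of $N(k_S)$. For large $y$ and all $u\in C$ we therefore have
$\psi(u)=\Psi(a\cdot a^{-1}ua)=\Psi(a)$. So $\psi$ is constant, and the error is
zero.

Over a number field, choose a real basis $X_i$ of the Lie algebra of $N(k_S)$
consisting of root vectors. Then $\Ad(a^{-1})X_i=y^{-c_i}X_i$ with $c_i>0$. For
smooth $f$ on $Z$, the mean value theorem along the paths $\exp(tX)$, with
$0\le t\le1$ and $\exp X\in C$, gives
$\|f-\int f\|_\infty\ll\max_i\|X_if\|_\infty$. Each $X_if$ is again smooth on
$Z$ and has mean zero, so this inequality can be iterated:
\begin{align*}
\Bigl\|\psi-\int\psi\Bigr\|_\infty
&\ll_n\max_{i_1,\dots,i_n}\|X_{i_1}\cdots X_{i_n}\psi\|_\infty\\
&=\max_{i_1,\dots,i_n}y^{-c_{i_1}-\dots-c_{i_n}}
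\sup_{u\in C}\bigl|(X_{i_1}\cdots X_{i_n}\Psi)(ua)\bigr|.
\end{align*}
By (E1) the supremum is $O_n(y^{B'})$ uniformly in $s$, with $B'$ independent of
$n$. Take $n$ large. \done

\section{Proof of Theorem \ref{main}}

We first note two consequences of the definitions, both also used in \cite{h}.
The function $\E_{w,\lambda}$ is left $U_\alpha(\A)$-invariant, and the center
of $\M_\alpha$ acts on it through the central character of
$w(\pi\otimes\lambda)$, shifted by $\rho_{P_\alpha}$. Thus
\begin{equation}\label{hom}
E_w(y,s)=\chi_w(y)\,y^{\ell_w(s)}E_w(1,s).
\end{equation}
Also, $E(y,s)$ and $E_w(y,s)$ are real for real $s$. Indeed, since $\phi_\pi$ is
real, conjugating the defining sums and integrals replaces $\lambda$ by
$\bar\lambda$, and this identity persists under continuation.

By genericity and conditions 1 and 2, we can fix $r,\eta>0$ so small that on the
disc $|s|\le r$:
\begin{itemize}
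\item for $s\ne0$, $\Lambda(s)$ lies on no singular hyperplane and every
$E_w(1,s)$ is holomorphic;
\item $E_{\wm}(1,s)$ is holomorphic and nowhere zero;
\item $\re\ell_w(s)\ge\re\ell_{w'}(s)+\eta$ whenever $\ell_w(0)>\ell_{w'}(0)$.
\end{itemize}
In particular, \eqref{ct} holds on the circle $|s|=r$.

\medskip\noindent{\bf The zero.}
Let $Q_y(s)=E(y,s)/E_{\wm}(y,s)$. In the disc it has the same zeros and poles as
$E(y,s)$. On the circle, \eqref{ct} and \eqref{hom} give
$Q_y(s)=1+O(y^{-\eta})$. By condition 3, Lemma \ref{disc} applies for large $y$,
with $\tau=O(y^{-\eta})$ and
$$
R(y)=\frac{\res_{s=0}E(y,s)}{E_{\wm}(y,0)}.
$$
If $R(y)=0$, then $E(y,s)$ is holomorphic at $0$. Otherwise it has a real zero
of absolute value at most $2|R(y)|=O(y^{-\eta})$, which is an $\epsilon$-Siegel
zero once $y$ is large. Moreover, for large $y$ every $\epsilon$-Siegel zero
$\beta$ lies in the disc, and so satisfies
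\begin{equation}\label{zero}
\beta=-R(y)\bigl(1+O(y^{-\eta})\bigr).
\end{equation}

\medskip\noindent{\bf The residue.}
If $\ws=\emptyset$ and $k$ is a function field, integrating \eqref{ct} around
the circle gives $R(y)=0$ for large $y$. This completes the proof of B.

If $\ws\neq\emptyset$, let $cs^{-j}$, with $c\ne0$ and $j\ge1$, be the leading
Laurent term of $E_{\wms}(1,s)$. Multiply \eqref{ct} by
$s^{j-1}y^{-\ell_{\wms}(s)}$ and integrate around the circle. The terms with
$w\notin\ws$ are holomorphic and contribute nothing. The error term, and by
\eqref{hom} the terms with $w\in\ws\setminus\{\wms\}$, contribute
$O(y^{-\eta})$. Hence
$$
\res_{s=0}\Bigl(s^{j-1}y^{-\ell_{\wms}(s)}E(y,s)\Bigr)
=c\,\chi_{\wms}(y)+O(y^{-\eta}).
$$
The right side is nonzero for large $y$. So condition 3 forces $j=1$, and the
left side equals $y^{-\ell_{\wms}(0)}\res_{s=0}E(y,s)$. Using \eqref{hom} for
$\wm$, we obtain
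$$
R(y)=e(y)\,y^{-\delta}\bigl(1+O(y^{-\eta})\bigr)\neq0
$$
for large $y$. This proves A i), and together with \eqref{zero} it proves
A ii). \done

\noindent{\bf Remarks 1.} For large $y$, Rouch\'e's theorem shows that
$sQ_y(s)$, like $s$, has exactly one zero in the disc. So when $R(y)\ne0$ the
Siegel zero is simple, and it is the only complex zero of $E(y,s)$ with
$|s|\le r$.

\noindent{\bf 2.} Formula \eqref{zero} also holds in case B. There, integrating
\eqref{ct} shows that a Siegel zero, when present, is $O(y^{-A})$ for every $A$.

\section{Examples}

In both examples $k=\Q$, $P=P_0$, $\pi$ is trivial, and $\phi_\pi$ is the
normalized spherical vector. We write
$\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $c(s)=\zeta^*(s)/\zeta^*(s+1)$.
The only real pole of $c(s)$ is at $s=1$, with residue $6/\pi$.

\subsection{Example One: $GL(2)$ over $\Q$}

Take $E(y,s)=\Ecl(x+iy,1+s)$, whose constant term is $y^{1+s}+c(1+2s)y^{-s}$.
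Then $\delta=1$ and $e=3/\pi$, so
$$
\beta=-\frac{3}{\pi y}\bigl(1+O(y^{-\eta})\bigr).
$$
The proof of Proposition \ref{approx} is uniform in $u_0$, that is, in $x$, and
we recover Theorem \ref{gl2}. The sign must be negative, because for $s>0$ the
series is a convergent sum of positive terms.

\subsection{Example Two: $GL(3)$ over $\Q$}

This example comes from \cite[\S4.2]{h}. Write
$\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with sum zero, and
$\lambda_{ij}=\lambda_i-\lambda_j$. Let $\cha(y)=\mathrm{diag}(y,1,1)$. For
$z=x_1+iy_1$ in the upper half plane, take
$p=\left(\begin{smallmatrix}y_1&&\\&y_1&x_1\\&&1\end{smallmatrix}\right)$ at the
infinite place, and put $t=y\sqrt{y_1}$. The constant term is
\begin{multline*}
t^{\lambda_1+1}\,\Ecl\bigl(z,\tfrac{\lambda_{23}+1}{2}\bigr)
+t^{\lambda_2+1}c(\lambda_{12})\,\Ecl\bigl(z,\tfrac{\lambda_{13}+1}{2}\bigr)\\
+t^{\lambda_3+1}c(\lambda_{23})c(\lambda_{13})\,
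\Ecl\bigl(z,\tfrac{\lambda_{12}+1}{2}\bigr).
\end{multline*}
Let $H$ be the line $\lambda_{23}=1$, along which the series has a simple pole.
Define $\Lambda$ by $\lambda_{23}=1+s$ and $\lambda_{12}=-b$, where $b>0$,
$b\ne1$ and $\Ecl(z,1-b/2)\neq0$. The middle term is then the leading one, and
conditions 1--3 hold. By \eqref{ct}, the residue of $E(y,s)$ agrees with that of
the constant term up to $O(y^{-A})$, so \eqref{zero} gives
$$
\beta=-\frac6\pi\cdot
\frac{t^{-b}+c(1-b)\,\Ecl\bigl(z,\frac{1-b}{2}\bigr)\,t^{-1}}
{c(-b)\,\Ecl\bigl(z,1-\frac b2\bigr)}\,\bigl(1+O(y^{-\eta})\bigr).
$$
This one formula covers the ranges $b<1$ and $b>1$, which are treated separately
in \cite{h}.

\end{document}
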